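\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sh}{\mathsf{h}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Slow propagation in sparsely perturbed spin chains]{Slow propagation in sparsely perturbed spin chains: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

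\begin{abstract}
We revisit the theorem of Nachtergaele and Reschke on transmission times in exponentially localized quantum spin chains with sparse perturbations. We show that it is false as stated: a signal of exponentially small strength can cross the chain in linear time, however sparse the perturbation. We give a short, self-contained proof of a corrected theorem, which contains the original statement for every choice of the parameters for which that statement is true. For signals of stretched exponential strength it gives a power-law lower bound on the transmission time, with an exponent that tends to infinity as the density of the perturbation tends to zero. The proof rests on one weighted operator norm and Gronwall's inequality. We also shorten their construction of local integrals of motion.
\end{abstract}

\maketitle

\section{Introduction}

Disorder can stop a quantum particle from spreading, and the mathematics of this effect is well developed \cite{AW}. For a spin chain the corresponding property is that local observables spread very slowly, or not at all, under the Heisenberg dynamics. Hamza, Sims, and Stolz proved this for the $XY$ chain in a random field \cite{HSS}, and Elgart and Klein proved it for the random $XXZ$ chain in fixed energy intervals \cite{EK}.

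A chain can be slow even if only parts of it are localized, since a signal has to pass through each of these parts. De Roeck, Huveneers, and Olla used this mechanism to prove subdiffusion in chains with sparse interactions \cite{DHO}. Baldwin, Ehrenberg, Guo, and Gorshkov determined the effect of weak links on Lieb-Robinson bounds \cite{BEGG}. Toniolo and Bose estimated the signal that passes through one unperturbed interval of a localized chain \cite{TB}.

The subject of this paper is the earlier work of Nachtergaele and Reschke \cite{NR}. They add a bounded interaction to a random set of bonds of an exponentially localized chain of length $n$. Their main theorem \cite[Theorem 2.11]{NR} asserts that a signal of exponentially small strength needs a time much longer than $n^\gamma$ to cross the chain, where $\gamma$ may be large if the perturbation is sparse.\footnote{Statement numbers refer to the arXiv version of \cite{NR}.}

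That theorem cannot be proved at full strength, because it is false. At any positive density of the perturbation it holds for $\gamma<1$ and fails for $\gamma\geq1$ (Theorems \ref{thm:main} and \ref{thm:counter}). It fails already for the random $XY$ chain. We are not aware of an earlier report of this. The phenomenon described in \cite{NR} is nevertheless real. Theorem \ref{thm:main} gives arbitrarily large exponents $\gamma$ for sparse perturbations, once the exponential signal strength is replaced by a stretched exponential.

From \cite{NR} we keep the interaction picture and the use of unperturbed stretches of logarithmic length. We cut the chain in the middle of such a stretch, as in \cite{TB}, and use many cuts, as in \cite{BEGG}. We then measure an observable by how much of it lies beyond the $j$-th cut, with a weight exponential in $j$. This norm combines the decomposition of an operator by its rightmost site, used by Chen and Lucas \cite{CL}, with weights in the manner of Combes and Thomas \cite{CT}; see also \cite{BLPS}. One application of Gronwall's inequality controls its growth. We need no general Lieb-Robinson theorem, no $F$-functions, and no expansion of the perturbation as a local interaction.

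In Section \ref{sec:results} we give the definitions and state the results, including a version of the theorem of \cite{NR} on Local Integrals of Motion (LIOMs). The positive results are proved in Section \ref{sec:proofs}, whose two subsections are independent. The counterexamples are constructed in Section \ref{sec:applications}. The appendix locates the error in the original argument.

\section{Localization properties and main results}\label{sec:results}

Each site $x\in\Z$ carries a finite-dimensional Hilbert space $\cH_x$. We write $\A_X$ for the algebra of observables supported in $X$, completed in norm if $X$ is infinite, and $\A_X^1$ for its unit ball. The letter $\Lambda$ denotes a finite interval, and $\tau^H_t(A)=e^{itH}Ae^{-itH}$. The constant $c$ may change from line to line.

\subsection{Dynamical Localization}

We use the notion of localization of \cite[Definition 2.1]{NR}.

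\begin{definition}\label{def:loc}
Let $F$ be positive and non-increasing with limit zero. Random Hamiltonians $H_\Lambda\in\A_\Lambda$ are dynamically localized with decay function $F$ if there are $\beta\geq0$ and $\chi:\N\to(0,\infty)$ with the following property. For all $X\subseteq\Lambda$ and $Y\subseteq\Lambda\setminus[\min X,\max X]$ there is a random variable $C_{\Lambda;X,Y}$ with $\E C_{\Lambda;X,Y}\leq F(d(X,Y))$ such that
\[
\|[\tau_t^{H_\Lambda}(A),B]\|\leq\chi(|X|)(1+|t|^\beta)\,C_{\Lambda;X,Y}
\qquad(t\in\R,\ A\in\A^1_X,\ B\in\A^1_Y).
\]
The localization is exponential with rate $\eta>0$ if $F(d)=e^{-\eta d}$, and uniform in time if $\beta=0$.
\end{definition}

For a sequence $H_n\in\A_{[0,n]}$ only the intervals $\Lambda=[0,n]$ enter. Localization with $\beta=0$ implies localization with any $\beta>0$, after doubling $\chi$.

\subsection{Local Integrals of Motion}

Let $H_\Lambda=\sum_{X\subseteq\Lambda}\Phi(X)$, where $\Phi$ is a random interaction of finite range $R$ with uniformly bounded terms. Put $X_x=[x,x+R]$ and $h_x=\sum_{\min X=x}\Phi(X)\in\A_{X_x}$. As $\Lambda\uparrow\Z$, the dynamics converge strongly to a strongly continuous group $\tau_t$ with generator $i\cD$, where $\cD(A)=\sum_x[h_x,A]$ for local $A$ \cite[Theorem 6.2.4]{BR}. The use of time averages as LIOMs goes back to \cite{CKVA}.

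\begin{theorem}\label{thm:liom}
Suppose that $\{H_\Lambda\}$ is dynamically localized uniformly in time and that $\sum_dF(d)<\infty$. Then, almost surely, the norm limits
\[
I_x=\lim_{T\to\infty}\frac1T\int_0^T\tau_t(h_x)\,dt
\]
exist, are self-adjoint and uniformly bounded, and satisfy $\cD(I_x)=0$ and $\cD(A)=\sum_x[I_x,A]$ for all local $A$. Moreover, for $Y\subseteq\Z\setminus X_x$,
\begin{equation}\label{eq:liom}
\E\sup_{B\in\A_Y^1}\|[I_x,B]\|\leq cF(d(X_x,Y)).
\end{equation}
\end{theorem}

Thus the $I_x$ are LIOMs of the second kind in the terminology of \cite{NR}. In \cite[Theorem 2.8]{NR} it is assumed that $\sum_d dF(d)<\infty$, and the limit is taken along a random sequence. We have made explicit two conventions of the proof given there: the terms of $\Phi$ are uniformly bounded, and distances are measured from the support of $h_x$.

\subsection{Transmission Times}

\begin{definition}[\cite{NR}]\label{def:time}
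The transmission time of $H_n\in\A_{[0,n]}$ at threshold $\epsilon>0$ is
\[
t_n(\epsilon)=\inf\Big\{|t|:\sup_{A\in\A_0^1,\,B\in\A_n^1}\|[\tau_t^{H_n}(A),B]\|>\epsilon\Big\}.
\]
\end{definition}

Let $H_n^0\in\A_{[0,n]}$ be exponentially dynamically localized, with parameters $\eta$ and $\beta$. Let $\psi_x=\psi_x^*\in\A_{\{x,x+1\}}$ satisfy $\|\psi_x\|\leq J$. Let $\delta_x\in\{0,1\}$ be i.i.d.\ and independent of the $H_n^0$, with $\Prob(\delta_x=0)=p>0$. We consider the transmission time of
\begin{equation}\label{eq:model}
H_n=H_n^0+\sum_{x=0}^{n-1}\delta_x\psi_x .
\end{equation}
The assertion of \cite[Theorem 2.11]{NR} is that
\begin{equation}\label{eq:claim}
n^\gamma/t_n(e^{-\alpha\eta n})\to0\quad\text{in probability}
\end{equation}
whenever $\gamma>0$, $\alpha\in(0,1/3)$, and
\begin{equation}\label{eq:range}
\eta\,\frac{1-3\alpha}{1-\alpha}>2[(\beta+1)\gamma-1]\log(1/p).
\end{equation}
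For $p=1$ there is no perturbation. Markov's inequality then gives $\Prob(t_n(e^{-\alpha\eta n})<s)\leq\chi(1)(1+s^\beta)e^{-(1-\alpha)\eta n}$, so \eqref{eq:claim} holds for all $\gamma$. From now on $p<1$, and we put
\[
z=\frac{\eta}{2(\beta+1)\log(1/p)}.
\]
The following is the corrected theorem.

\begin{theorem}\label{thm:main}
Let $\rho\in(0,1]$, $\alpha\in(0,1/2)$, and $0<\gamma<\rho+(1-\rho)z$. Then the transmission time of \eqref{eq:model} satisfies
\[
\frac{n^\gamma}{t_n(e^{-\alpha\eta n^\rho})}\to0\quad\text{in probability.}
\]
\end{theorem}

The case $\rho=1$ is \eqref{eq:claim} for all $\gamma<1$, without the condition \eqref{eq:range}. For each $\rho<1$ the growth is superlinear as soon as $z>1$, and the exponent tends to infinity as $p\to1$. Condition \eqref{eq:range} reads $\gamma<\frac1{\beta+1}+\frac{1-3\alpha}{1-\alpha}z$. Hence for $z\geq1/\alpha$ the choice $\rho=\alpha$ recovers every exponent claimed in \cite{NR}, at a larger threshold. We do not claim that our exponent is optimal for $\rho<1$.

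The same proof gives the replacement for the infinite-volume result \cite[Theorem 2.12]{NR}.

\begin{theorem}\label{thm:infinite}
Let $\{H^0_\Lambda\}$ be exponentially dynamically localized, and let $H_\Lambda=H_\Lambda^0+\sum_{\{x,x+1\}\subseteq\Lambda}\delta_x\psi_x$. Suppose that, along a sequence $\Lambda\uparrow\Z$, almost surely $\tau_t^{H_\Lambda}\to\tau_t$ strongly for all $t$. Then Theorem \ref{thm:main} holds for the transmission time defined with $\tau_t$, $A\in\A^1_{(-\infty,0]}$, and $B\in\A^1_{[n,\infty)}$.
\end{theorem}

Our last result shows that the change of threshold is necessary.

\begin{theorem}\label{thm:counter}
Let $p\in(0,1)$, $\eta>0$, $\beta\geq0$, and $\alpha>0$. There are $R\in\N$ and a model \eqref{eq:model} with these parameters such that, almost surely,
\[
t_n(e^{-\alpha\eta n})\leq\alpha\eta n\qquad\text{for all sufficiently large }n\equiv1\pmod R.
\]
In this model $\cH_x=\Cx^4$, $\|\psi_x\|\leq1$, and $H_n^0$ has uniformly bounded terms of range at most $2R$.
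\end{theorem}

Consequently, for $p<1$ and $\alpha<1/3$, the assertion \eqref{eq:claim} holds for all models with the given parameters if and only if $\gamma<1$. Note that \eqref{eq:range} always admits some $\gamma>1$ when $\beta=0$.

\section{Proofs of Main Results}\label{sec:proofs}

For $Y\subseteq\Lambda$ and $O\in\A_\Lambda$, let $\Pi_YO$ be the Haar average of $UOU^*$ over the unitaries $U\in\A_Y$. This is the normalized partial trace over $Y$. It is a contraction onto $\A_{\Lambda\setminus Y}$ that preserves adjoints, and $\Pi_Y\Pi_{Y'}=\Pi_{Y\cup Y'}$. It commutes with $[K,\cdot\,]$ for $K\in\A_{\Lambda\setminus Y}$, and also for $K\in\A_Y$, where both compositions vanish. We use the standard bounds (see, for example, \cite{NSW})
\begin{gather}
\|(1-\Pi_Y)O\|\leq\sup_{B\in\A_Y^1}\|[O,B]\|\leq2\|(1-\Pi_Y)O\|,\label{eq:trace}\\
\|(1-\Pi_Y)O\|\leq\sum_{y\in Y}\sup_{B\in\A_y^1}\|[O,B]\|.\label{eq:sites}
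\end{gather}
The first line holds because $\|O-UOU^*\|=\|[O,U]\|$ and $[\Pi_YO,B]=0$. The second follows by tracing out one site at a time.

\subsection{Proof of the result about LIOMs}

Localization makes the time averages precompact, and the usual proof of the mean ergodic theorem then gives convergence.

\begin{proof}[Proof of Theorem \ref{thm:liom}]
Let $h_x^\Lambda$ be the sum of the terms of $h_x$ that occur in $H_\Lambda$. By Definition \ref{def:loc}, for $Y\subseteq\Lambda\setminus X_x$,
\begin{equation}\label{eq:hx}
\E\sup_t\sup_{B\in\A_Y^1}\|[\tau_t^{H_\Lambda}(h_x^\Lambda),B]\|\leq cF(d(X_x,Y)).
\end{equation}
By Fatou's lemma and monotone convergence in $Y$, the same bound holds for $\tau_t(h_x)$ and all $Y\subseteq\Z\setminus X_x$. Similarly, \eqref{eq:trace} and \eqref{eq:hx} give $\E\sup_t\operatorname{dist}(\tau_t(h_x),\A_{[-m,m]})\to0$ as $m\to\infty$.

Put $\cM_T=T^{-1}\int_0^T\tau_t\,dt$. Almost surely the bounded set $\{\cM_Th_x\}_{T>0}$ lies arbitrarily close to finite-dimensional subspaces, so it has a cluster point $I_x$ as $T\to\infty$. The bound
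\[
\|\cM_T(h_x-\tau_s(h_x))\|\leq2|s|\,\|h_x\|/T
\]
shows that $I_x$ is invariant. Since $h_x-I_x$ is in the closed span of the elements $h_x-\tau_s(h_x)$, it also shows that $\cM_Th_x-I_x=\cM_T(h_x-I_x)\to0$. Self-adjointness, the norm bound, and \eqref{eq:liom} pass to the limit.

Let $A\in\A^1_{[-a,a]}$ and $m>a+R$. For large $\Lambda$, conservation of energy gives $\cD(A)=[H_\Lambda,A]=\sum_x[\tau_t^{H_\Lambda}(h_x^\Lambda),A]$. By \eqref{eq:hx},
\[
\E\sup_t\Big\|\cD(A)-\sum_{|x|\leq m}[\tau_t^{H_\Lambda}(h_x),A]\Big\|\leq c\sum_{d>m-a-R}F(d).
\]
Let $\Lambda\uparrow\Z$ using Fatou's lemma, and average over $t$. This replaces $\tau_t^{H_\Lambda}(h_x)$ by $I_x$. The series $\sum_x[I_x,A]$ converges absolutely almost surely by \eqref{eq:liom}, and letting $m\to\infty$ identifies its sum as $\cD(A)$. The local observables have a countable basis, so one null set serves for all $A$.
\end{proof}

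\subsection{Proofs of the results about transmission times}

Fix $\Lambda$. We call $x$ a bond if $x,x+1\in\Lambda$. Let $\tau^0$ and $\tau$ be the dynamics of $H^0_\Lambda$ and $H^0_\Lambda+V$, where $V=\sum_x\delta_x\psi_x$. A bond $k$ divides $\Lambda$ into $\Lambda_{\leq k}$ and $\Lambda_{>k}$. For bonds $x\neq k$ put $D_{x,k}=\chi(2)C_{\Lambda;\{x,x+1\},Y}$, where $Y$ is the part that does not meet $\{x,x+1\}$, and put $D_{k,k}=1$. Then for $T\geq1$, $|s|\leq T$, and $A\in\A^1_{\{x,x+1\}}$,
\begin{equation}\label{eq:D}
\|[\tau^0_s(A),B]\|\leq2T^\beta D_{x,k}\qquad\text{if }
\begin{cases}x\leq k\text{ and }B\in\A^1_{\Lambda_{>k}},\text{ or}\\ x\geq k\text{ and }B\in\A^1_{\Lambda_{\leq k}}.\end{cases}
\end{equation}
Fix $0<2\mu<\nu<\eta$, and let
\[
\Xi_k=\sum_xe^{\nu|x-k|}D_{x,k}.
\]
Since $\E D_{x,k}\leq\chi(2)e^{-\eta|x-k|}$ for $x\neq k$, the expectation $\E\,\Xi_k$ is bounded uniformly in $k$ and $\Lambda$.

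The following deterministic estimate says that each good cut attenuates the signal by a fixed factor.

\begin{proposition}\label{prop:cuts}
Let $L\geq0$, $M\geq1$, and $T=e^{\nu L/(\beta+1)}$. Suppose that the bonds $k_1<\dots<k_N$ are at least $2L+1$ apart, and that for each $j$,
\[
\text{\rm(a) }\ \delta_x=0\text{ whenever }|x-k_j|<L,\qquad\qquad\text{\rm(b) }\ \Xi_{k_j}\leq M.
\]
Then for $A\in\A^1_{\Lambda_{\leq k_1}}$, $B\in\A^1_{\Lambda_{>k_N}}$, and $t\in\R$,
\[
\|[\tau_t(A),B]\|\leq2\exp\big(c(M+L)(1+|t|/T)-\mu N\big),
\]
where $c$ depends only on $\mu$, $\nu$, and $J$.
\end{proposition}

\begin{proof}
Let $P_j=\Pi_{\Lambda_{>k_j}}$, $Q_j=\Pi_{\Lambda_{\leq k_j}}$, and $P_0=0$. Define the norm
\[
\|O\|_*=\max_{0\leq j\leq N}e^{\mu j}\|(1-P_j)O\|.
\]
For a given $j\geq1$, put $O_l=P_l(1-P_{l-1})O\in\A_{\Lambda_{\leq k_l}}$ for $1\leq l<j$, and $O_j=(1-P_{j-1})O$. Then
\begin{equation}\label{eq:split}
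O=O_1+\dots+O_j,\qquad\|O_l\|\leq e^{-\mu(l-1)}\|O\|_*.
\end{equation}
For $|s|\leq T$ we estimate the two factors of $\tau_s=\tau^0_s\circ(\tau^0_{-s}\tau_s)$ in this norm. Both are isometric for the operator norm, so only $j\geq1$ needs attention.

\smallskip
\emph{The unperturbed dynamics.} Let $l<j$. Regard a site $y>k_j$ as part of the bond $x=y-1$, and use $\|[\tau^0_s(O_l),B]\|=\|[O_l,\tau^0_{-s}(B)]\|$ for $B\in\A_y$. Then \eqref{eq:sites}, \eqref{eq:D}, and (b) give
\[
\|(1-P_j)\tau^0_s(O_l)\|\leq2T^\beta\|O_l\|\sum_{x\geq k_j}D_{x,k_l}\leq2MT^\beta e^{-\nu(j-l)}\|O_l\|.
\]
The final bound holds trivially for $l=j$. Summing over $l$ with \eqref{eq:split}, we obtain
\begin{equation}\label{eq:free}
\|\tau^0_s(O)\|_*\leq cMT^\beta\|O\|_*.
\end{equation}

\smallskip
\emph{The interaction picture.} Let $W=W(s)=\tau^0_{-s}(V)$, and put $W_{lj}=(1-Q_l)(1-P_j)W$ for $l\leq j$. If $\delta_x=1$ and $x\leq(k_l+k_j)/2$, then (a) and the spacing of the cuts imply
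\[
k_j-x\geq\max\{L,(2L+1)(j-l)/2\}\geq L+(j-l)/2.
\]
By \eqref{eq:trace} and \eqref{eq:D}, this bond contributes at most $4JT^\beta D_{x,k_j}$ to $\|W_{lj}\|$. Symmetrically, if $\delta_x=1$ and $x>(k_l+k_j)/2$, then $x-k_l\geq L+(j-l)/2$, and the bond contributes at most $4JT^\beta D_{x,k_l}$. Since $T^\beta e^{-\nu L}=1/T$, condition (b) yields
\[
\|W_{lj}\|\leq8JMT^{-1}e^{-\nu(j-l)/2}.
\]
For $l<j$, the difference $W_{jj}-W_{lj}=(Q_l-Q_j)(1-P_j)W$ is supported in $\Lambda_{>k_l}$, so it commutes with $O_l$. As $\mu<\nu/2$, it follows from \eqref{eq:split} that, for every $O$,
\begin{equation}\label{eq:cross}
\|[W_{jj},O]\|\leq2\sum_{l=1}^j\|W_{lj}\|\,\|O_l\|\leq cMT^{-1}e^{-\mu j}\|O\|_*.
\end{equation}

Now $O(s)=\tau^0_{-s}\tau_s(O)$ solves $O'(s)=i[W,O(s)]$. The self-adjoint operator $W-W_{jj}=P_jW+Q_j(1-P_j)W$ lies in $\A_{\Lambda_{\leq k_j}}+\A_{\Lambda_{>k_j}}$, so taking the commutator with it commutes with $P_j$. Therefore $f(s)=(1-P_j)O(s)$ solves
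\[
f'(s)=i[W-W_{jj},f(s)]+i(1-P_j)[W_{jj},O(s)].
\]
The first term generates a unitary conjugation. By Duhamel's formula and \eqref{eq:cross},
\[
\|O(s)\|_*\leq\|O\|_*+\frac{cM}T\Big|\int_0^s\|O(u)\|_*\,du\Big|,
\]
and Gronwall's inequality gives $\|O(s)\|_*\leq e^{cM}\|O\|_*$.

\smallskip
\emph{Iteration.} Together with \eqref{eq:free} and $T^\beta\leq e^{\nu L}$, this shows that $\|\tau_s(O)\|_*\leq e^{c(M+L)}\|O\|_*$ for $|s|\leq T$. Apply this bound $\lceil|t|/T\rceil$ times. The proposition follows, because $\|A\|_*=\|A\|\leq1$ and, by \eqref{eq:trace}, $\|[\tau_t(A),B]\|\leq2e^{-\mu N}\|\tau_t(A)\|_*$.
\end{proof}

It remains to count the good cuts.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:infinite}]
Choose $\mu,\nu,\theta,\gamma'$ with
\[
2\alpha\eta<2\mu<\nu<\eta,\qquad\gamma<\gamma'<\rho+\theta z\nu/\eta,
\]
where $\theta=0$ if $\rho=1$, and $0<\theta<1-\rho$ otherwise. Put $L=\lfloor\frac\theta2\log_{1/p}n\rfloor$ and $M=\log n$. Then $T\geq e^{-\nu}n^{\theta z\nu/\eta}$, so that
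\begin{equation}\label{eq:small}
(M+L)(1+n^{\gamma'}/T)=o(n^\rho).
\end{equation}

Let $\Lambda\supseteq[0,n]$. Among the bonds $0,\dots,n-1$, take $\lfloor n/(2L+1)\rfloor$ disjoint windows of $2L+1$ consecutive bonds. Let $N'$ be the number of their centers that satisfy (a), and $N$ the number that satisfy both (a) and (b). The variable $N'$ is binomial, with mean
\[
m\geq\lfloor n/(2L+1)\rfloor\,p^{2L}\geq\lfloor n/(2L+1)\rfloor\,n^{-\theta}\geq n^\rho
\]
for large $n$, and with variance at most $m$. (If $\rho=1$, then $L=0$ and $N'=n$.) The $\Xi_k$ are independent of the $\delta_x$, so Markov's inequality gives $\E(N'-N)\leq cm/\log n$. Hence $N/m\to1$ in probability, uniformly in $\Lambda$. Since $\mu>\alpha\eta$, Proposition \ref{prop:cuts} and \eqref{eq:small} give
\begin{equation}\label{eq:final}
\sup_{\Lambda\supseteq[0,n]}\Prob\Big(\sup_{|t|\leq n^{\gamma'}}\sup_{A,B}\|[\tau_t^{H_\Lambda}(A),B]\|>e^{-\alpha\eta n^\rho}\Big)\to0,
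\end{equation}
where $A\in\A^1_{\Lambda_{\leq0}}$ and $B\in\A^1_{\Lambda_{>n-1}}$. The case $\Lambda=[0,n]$ proves Theorem \ref{thm:main}, as $\gamma'>\gamma$.

If the event in \eqref{eq:final} occurs for the infinite-volume dynamics, then it is witnessed by local $A$ and $B$, and so it occurs for all large $\Lambda$ in the given sequence. Fatou's lemma now proves Theorem \ref{thm:infinite}.
\end{proof}

\section{Applications and Counterexamples}\label{sec:applications}

Theorem \ref{thm:main} applies to both models of this section, and both violate \eqref{eq:claim}. The first is the standard example of a localized chain. The second works for every $p<1$.

\subsection{The Disordered XY Chain}

On qubits $0,\dots,m$ with lowering operators $a_j$, consider
\begin{equation}\label{eq:xy}
H^{XY}=\sum_{j=0}^{m-1}b_j(a_j^*a_{j+1}+a_{j+1}^*a_j)+\sum_{j=0}^mv_ja_j^*a_j,
\end{equation}
where the $v_j$ are i.i.d.\ and uniform on $[0,1]$. In this subsection $\tau_t$ is the dynamics of $H^{XY}$. Let $\sh$ be the symmetric tridiagonal matrix with diagonal $(v_j)$ and off-diagonal $(b_j)$. The Jordan-Wigner fermions $c_j=a_j\prod_{l<j}(1-2a_l^*a_l)$ satisfy $H^{XY}=\sum_{j,k}\sh_{jk}c_j^*c_k$, and hence $\tau_t(c_j)=\sum_k(e^{-it\sh})_{jk}c_k$ \cite{LSM}.

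We need localization with an explicit rate. The proof of the next lemma is the fractional-moment method \cite{AM,AW}, followed by the argument of \cite{HSS}. It uses the spectral averaging formula \cite{SW,AW}: if $K$ is a self-adjoint matrix, $e$ is a unit vector, and $\sigma_v$ is the spectral measure of $K+v|e\rangle\langle e|$ in $e$, then $\int_\R\sigma_v\,dv$ is Lebesgue measure.

\begin{lemma}\label{lem:loc}
Suppose that the $b_l\in(0,1]$ are deterministic and $\prod_{l=j}^{k-1}(9b_l)^{1/4}\leq Ce^{-\lambda(k-j)}$ for all $j<k$, where $\lambda>0$. Then, for disjoint $X$ and $Y$,
\[
\E\sup_t\sup_{A\in\A^1_X,\,B\in\A^1_Y}\|[\tau_t(A),B]\|\leq c|X|e^{-\lambda d(X,Y)},
\]
where $c$ depends only on $C$ and $\lambda$. This remains true if we add idle tensor factors, on which $H^{XY}$ acts trivially, and let $A$ and $B$ also act on two disjoint sets of them.
\end{lemma}

\begin{proof}
Let $q_{jk}=\sup_t|(e^{-it\sh})_{jk}|$, and fix $j<k$. For $j<l\leq m$ define rational functions of $E$ by $g_m=(v_m-E)^{-1}$ and $g_l=(v_l-E-b_l^2g_{l+1})^{-1}$. Outside a finite set of energies, independent of $v_j$, the equation $\sh\phi=E\phi$ gives $\phi(l)=-b_{l-1}g_l\phi(l-1)$ by downward induction. Thus
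\[
|\phi(k)|=\Gamma(E)|\phi(j)|,\qquad\Gamma=\prod_{l=j+1}^kb_{l-1}|g_l|.
\]
Let $\sigma$ be the spectral measure of $\sh$ at the site $j$. By spectral averaging, it almost surely gives no weight to the exceptional energies. Summing over an orthonormal eigenbasis, we find
\[
q_{jk}^2\leq\sum_\phi|\phi(j)|^{3/2}|\phi(k)|^{1/2}\cdot\sum_\phi|\phi(j)|^{1/2}|\phi(k)|^{3/2}\leq\int_{[-3,3]}\Gamma^{1/2}\,d\sigma .
\]
Here we used the Cauchy-Schwarz inequality, and bounded the second sum by $1$ with H\"older's inequality. Averaging over $v_j$ gives $\E q_{jk}^2\leq\int_{-3}^3\E\,\Gamma(E)^{1/2}dE$. Now integrate over $v_{j+1},\dots,v_k$, in this order. Since $g_l$ depends only on $v_l,\dots,v_m$, and $\int_0^1|v-\zeta|^{-1/2}dv<3$ for all $\zeta\in\R$, we get $\E q_{jk}^2\leq6\prod_{l=j}^{k-1}(9b_l)^{1/2}$. Therefore $\E q_{jk}\leq3Ce^{-\lambda(k-j)}$.

Write $G(X,Y)$ for the random supremum in the lemma. It is symmetric in $X$ and $Y$. If $B\in\A_y^1$, then $[c_k,B]=0$ for $k<y$, so $\|[\tau_t(c_j),B]\|\leq2\sum_{k\geq y}q_{jk}$, and likewise for $c_j^*$. Up to a phase, each Pauli matrix at $x$ is a product of distinct unitaries among $c_j+c_j^*$ and $i(c_j-c_j^*)$, $j\leq x$. The Leibniz rule gives, for $x<y$,
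\[
\E G(\{x\},\{y\})\leq c\sum_{j\leq x}\sum_{k\geq y}\E q_{jk}\leq ce^{-\lambda(y-x)}.
\]
Applying \eqref{eq:trace} and \eqref{eq:sites} in each argument gives $G(X,Y)\leq4\sum_{x\in X,\,y\in Y}G(\{x\},\{y\})$. This proves the lemma, since idle factors contribute zero to the last sum.
\end{proof}

In the other direction, the determinant identity behind the Thouless formula \cite{T} gives a lower bound on the signal.

\begin{lemma}\label{lem:signal}
Suppose that $0<b_j\leq2$ and $\prod_jb_j>2\cdot6^{m+1}e^{-T}$. Then $\|[\tau_t(a_0),a_m^*]\|>e^{-T}$ for some $t\in[0,T]$.
\end{lemma}

\begin{proof}
In the vector annihilated by all $a_j$, the commutator has expectation $u(t)=(e^{-it\sh})_{0m}$. Since $\|\sh\|\leq5$, Cramer's rule gives
\[
\Big|\int_0^\infty e^{-t}u(t)\,dt\Big|=\big|\big((\sh-i)^{-1}\big)_{0m}\big|=\frac{\prod_jb_j}{|\det(\sh-i)|}\geq\frac{\prod_jb_j}{6^{m+1}}>2e^{-T}.
\]
We always have $|u|\leq1$. If $|u|\leq e^{-T}$ on $[0,T]$, the left side would be at most $2e^{-T}$.
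\end{proof}

These lemmas give an explicit counterexample. Let $H_n^0$ be \eqref{eq:xy} with $m=n$ and $b_j=\epsilon=e^{-64}/9$. By Lemma \ref{lem:loc} it is localized with $\eta=16$ and $\beta=0$. Take
\[
\psi_x=a_x^*a_{x+1}+a_{x+1}^*a_x,\qquad p=\tfrac1{32},\qquad\alpha=\tfrac14,\qquad\gamma=\tfrac74.
\]
Condition \eqref{eq:range} holds, since $\frac{16}3>\frac32\log32$. So \eqref{eq:claim} would make $t_n(e^{-4n})$ grow faster than $n^{7/4}$. However, $H_n$ is \eqref{eq:xy} with $b_j=\epsilon+\delta_j$. By the strong law of large numbers, almost surely
\[
\limsup_{n\to\infty}\frac1n\log\frac{2\cdot6^{n+1}}{\prod_jb_j}\leq\log6+\frac{64+\log9}{32}<3.9 .
\]
By Lemma \ref{lem:signal}, $t_n(e^{-4n})\leq4n$ for all large $n$.

\subsection{An Encoded XY Chain}

When $p$ is close to $1$, most weak bonds of the preceding model stay weak. We therefore spread each weak bond over $R$ sites with a repetition code, so that a perturbation at any one of these sites strengthens it.

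\begin{proof}[Proof of Theorem \ref{thm:counter}]
It suffices to treat $\beta=0$. Choose $R\geq2$ so large that
\begin{equation}\label{eq:R}
\frac{\log(36R)+p^R(4\eta R+\log81)}R<\alpha\eta,
\end{equation}
and put $\epsilon=e^{-4\eta R}/81$. Let $\cH_x=\Cx^2\otimes\Cx^2$, and divide $[0,n]$ into the blocks $\Delta_l=((l-1)R,lR]\cap[0,n]$, $0\leq l\leq\lceil n/R\rceil$. Label the two qubits at the first site of $\Delta_l$ by $2l$ and $2l+1$. Let $H^{XY}$ be \eqref{eq:xy} on the labeled qubits, with $b_{2l}=\epsilon$ and $b_{2l+1}=1$. All other sites are idle.

Let $S=a^*\otimes a+a\otimes a^*$ on $\Cx^2\otimes\Cx^2$, and let $(e_u)_{u\in\Z/4\Z}$ be an orthonormal eigenbasis of $S$. Let $U$ be the unitary that acts on each block, of length $s$ say, by
\[
e_{u_1}\otimes e_{u_2}\otimes\dots\otimes e_{u_s}\mapsto e_{u_1}\otimes e_{u_1+u_2}\otimes\dots\otimes e_{u_1+u_s}.
\]
With $S_x$ the copy of $S$ at the site $x$, our model is
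\[
H_n^0=UH^{XY}U^*,\qquad\psi_x=S_x/R.
\]
Its terms are uniformly bounded and have range at most $2R$.

We first check localization. Since $(81\epsilon)^{1/4}=e^{-\eta R}$, Lemma \ref{lem:loc} applies to $H^{XY}$ with $\lambda=\eta R/2$. Conjugation by $U$ enlarges a support at most to the union of the blocks that meet it. If $d=d(X,Y)\geq R$, these unions are disjoint for $X$ and $Y$, and their labeled qubits are at distance at least $2d/R-3$. The lemma then gives the bound $c|X|e^{-\eta d}$ for $H_n^0$, with $c$ independent of $n$. For $d<R$ the same bound is trivial after increasing $c$. Thus $H_n^0$ is localized with rate $\eta$, uniformly in time.

Now let $n=rR+1$, so that $\Delta_0=\{0\}$ and $\Delta_{r+1}=\{n\}$. Consider the subspace on which all idle sites are in the state $e_0$. For $x\in\Delta_l$, the operator $U^*S_xU$ preserves this subspace and acts on it as $S$ on the qubits $2l,2l+1$. Hence $U^*H_nU$ restricts to \eqref{eq:xy} with $m=2r+3$ and
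\[
b_{2l}=\epsilon+\frac1R\sum_{x\in\Delta_l,\ x<n}\delta_x,\qquad b_{2l+1}=1.
\]
Let $Z$ be the number of blocks among $\Delta_1,\dots,\Delta_r$ on which all $\delta_x$ vanish. Then $\prod_jb_j\geq\epsilon^{Z+2}R^{-r}$, and $Z/r\to p^R$ almost surely. By \eqref{eq:R}, almost surely
\[
\prod_jb_j>2\cdot6^{2r+4}e^{-\alpha\eta n}\qquad\text{for all large }r.
\]
The observables $a_0\in\A^1_0$ and $a_m^*\in\A^1_n$ preserve the subspace. They commute with $U$, which is the identity on blocks of length one. Lemma \ref{lem:signal} with $T=\alpha\eta n$ therefore gives $t_n(e^{-\alpha\eta n})\leq\alpha\eta n$.
\end{proof}

\appendix

\section{The Lieb-Robinson Bound on the Contracted Lattice}

We indicate the step of \cite{NR} that fails. The argument there selects two unperturbed intervals $[a_1,b_1]$ and $[a_2,b_2]$ of logarithmic length, at a distance of order $n$. A map $\mathcal C$ collapses $[b_1,a_2]$ to the single site $a_2$, and an interaction $\Phi$ is replaced by $\tilde\Phi(X)=\sum_{\mathcal C(Z)=X}\Phi(Z)$. For distinct sites $x,y$ of the contracted lattice, the display following the proof of \cite[Theorem A.2]{NR} asserts that
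\[
\sum_{X\ni x,y}\|\tilde\Phi(X)\|\leq\sum_{Z\ni x,y}\|\Phi(Z)\|.
\]
But $y\in\mathcal C(Z)$ does not imply $y\in Z$. Suppose that the only nonzero term of $\Phi$ is on $Z=\{b_1-1,b_1\}$, and take $x=b_1-1$ and $y=a_2$. Then the left side is positive and the right side is zero.

Through this inequality, \cite[Lemma 3.3]{NR} acquires a factor that is exponentially small in the distance between the two intervals, although nothing prevents fast propagation between them. In Proposition \ref{prop:cuts} the attenuation is instead exponential in the number of cuts. Superlinear times come from long unperturbed stretches, of which there are only $o(n)$. This is the reason for the threshold $e^{-\alpha\eta n^\rho}$ in Theorem \ref{thm:main}.

\end{document}
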